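\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{{\mathbf A}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
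\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\hA}{{\widehat A}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[On the density of normal integral bases]{On the density of normal integral bases when cancellation fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group with an abelian subgroup of index two. We count tame $G$-extensions of a number field, with given quadratic subfield $F$, by the isomorphism class of the ring of integers as a Galois module. As $F$ grows outside a set of density zero, the modules in each stable class occur with frequencies inversely proportional to the sizes of their automorphism groups. For the quaternion groups of orders $32$ and $64$ over $\bQ$, the proportions of fields with a normal integral basis tend to $1/5$ and $1/4365$.
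\end{abstract}

\maketitle

\section{Introduction}

Let $N/K$ be a tamely ramified Galois extension of number fields with group $G$. The ring of integers $O_N$ is then locally free over $O_KG$, and it is free precisely when $N/K$ has a normal integral basis. Most of what is known about this module concerns its \emph{stable} class, that is, its image in the locally free class group. For $K=\bQ$, Taylor \cite{T} showed that the stable class is determined by Artin root numbers. The stable classes that occur over other fields are studied in \cite{Mc} and \cite{AM}. For abelian $G$, their frequencies are studied by Foster \cite{Fo} and Agboola \cite{A}.

If $KG$ has a totally definite quaternion algebra as a simple component, the stable class need not determine the module. Swan \cite{Sw1} found a stably free module that is not free over the integral group ring of the quaternion group $Q_{32}$. He later showed that such modules exist for all larger quaternion groups, and for $Q_8\times C_2$ \cite{Sw2}. For these groups, knowing the stable class does not tell us whether there is a normal integral basis.

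\begin{question}\label{Q:main}
How are the modules $O_N$ distributed among the isomorphism classes that make up a stable class? In particular, how often does a stably free ring of integers have a normal integral basis?
\end{question}

The closest earlier results are the following existence theorems \cite{C1,C2}.

\begin{Thm}[J. Cougnard]
There is a tame $Q_{32}$-extension of $\bQ$ whose ring of integers is stably free but not free. Every stably free $\bZ[Q_8\times C_2]$-module of rank one is isomorphic to the ring of integers of infinitely many tame extensions of $\bQ$.
\end{Thm}

Hofmann and Johnston \cite{HJ} investigated Question \ref{Q:main} numerically for $Q_8\times C_2$. Among the $315$ tame fields of discriminant at most $10^{40}$ they found $81$ stably free rings of integers, all but one of them free. We know of no earlier density theorem for a stable class that contains more than one module.

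We shall prove such a theorem for every non-abelian group $G$ with an abelian subgroup $A$ of index two. This includes all generalised quaternion groups and their products with abelian groups. Say that a homomorphism $\pi:\Omega_K\to G$ \emph{belongs to} a quadratic extension $F/K$ if $\pi^{-1}(A)=\Omega_F$, and call $F$ \emph{admissible} if some tame homomorphism belongs to it. We identify $G$-extensions with surjective homomorphisms $\pi$. We write $O_\pi$ for the ring of integers and $D(\pi)$ for the norm of the product of the ramified primes. For admissible $F$ and a locally free $O_KG$-module $M$ of rank one, put
\begin{equation}\label{E:delta}
\delta_F(M):=\lim_{X\to\infty}
\frac{|\{\pi: D(\pi)\le X,\ O_\pi\simeq M\}|}{|\{\pi: D(\pi)\le X\}|},
\end{equation}
where $\pi$ runs over the tame $G$-extensions belonging to $F$. This limit always exists (Proposition \ref{P:density}). For a stable class $\fc$, put $\delta_F(\fc):=\sum_{M\in\fc}\delta_F(M)$.

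We begin with the groups considered by Cougnard. We say that $x_F\to x$ \emph{for almost all} $F$ in a family if, for each $\varepsilon>0$, the fields with $|x_F-x|>\varepsilon$ have density zero when the family is ordered by discriminant.

\begin{Thm}\label{T:B}
Let $K=\bQ$. In both of the following cases, the admissible fields are the real quadratic fields of odd discriminant.

\textup{(a)} Let $G$ be the quaternion group of order $8n$, where $n\ge2$ is a power of $2$, and let $A$ be its cyclic subgroup of index two. Let $k$ be the maximal real subfield of $\bQ(\zeta_{4n})$. Then, for almost all admissible $F$, the proportion of fields with a normal integral basis satisfies
\[
\delta_F(\bZ G)\longrightarrow \frac{2^{n-3}}{3n\,\zeta_k(-1)}.
\]
For $|G|=16,32,64$ this limit is $1$, $1/5$, $1/4365$ respectively.

\textup{(b)} Let $G=Q_8\times C_2$ and $A=C_4\times C_2$, and let $\fc$ be the stably free class. Then $\delta_F(\fc)>0$ for every admissible $F$. For each of the four modules $M\in\fc$, we have $\delta_F(M)/\delta_F(\fc)\to1/4$ for almost all admissible $F$.
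\end{Thm}

These are instances of a law of Cohen--Lenstra type. Give the modules $M$ in a stable class weights $w(M)$ that add up to $1$ and are inversely proportional to $|\Aut(M)|$. The automorphism groups may be infinite, but they are commensurable, so the ratios of their sizes make sense (see Section \ref{S:review}).

\begin{Thm}\label{T:C}
Let $K$ be any number field, and let $G$ be any non-abelian finite group with an abelian subgroup $A$ of index two. For admissible $F$, put
\[
\cE(F):=\max\left|\frac{\delta_F(M)}{\delta_F(\fc)}-w(M)\right|,
\]
the maximum being over all stable classes $\fc$ with $\delta_F(\fc)>0$ and all $M\in\fc$. For each $\varepsilon>0$, the admissible fields with $\cE(F)>\varepsilon$ have density zero among the quadratic extensions of $K$.
\end{Thm}

Our main result, Theorem \ref{T:main}, also applies to sparse families of fields $F$. This matters when the admissible fields themselves have density zero. We stress that the limit in $X$ is taken before the limit in $F$, and that we obtain no rate of convergence in $F$.

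The proof has an analytic part and an ergodic part. The extensions belonging to $F$ are twists of one another, and their rings of integers lie in finitely many orbits of an adelic torus. An Euler product argument shows that their limiting distribution is invariant under a subgroup of this torus, defined by Stickelberger elements. Here we use McCulloh's resolvends and Stickelberger pairing \cite{Mc}, and the method of \cite{Fo} and \cite{A} for comparing Euler products with Hecke $L$-functions, applied to a twisted form of $A$. Asymptotics for the total number of twists are due to Alberts and O'Dorney \cite{AO}.

It remains to show that the orbits of the subgroup spread out as $F$ varies. Subconvexity gives results of this kind for subgroups whose index is at most a small power of the discriminant \cite{Z,HY}. Our index, however, involves torsion in class groups, for which adequate bounds are not known in general. We use measure rigidity instead, following Lindenstrauss's approach to adelic torus actions \cite{L2}.

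The paper is arranged as follows. Section \ref{S:review} recalls the idelic description of locally free modules. In Section \ref{S:param} we parametrise the extensions belonging to $F$, and in Section \ref{S:euler} we count them and express $\delta_F$ in terms of a measure $\mu_F$. Section \ref{S:invariance} finds diagonal matrices that preserve $\mu_F$, and Section \ref{S:ergodic} classifies the measures preserved by many such matrices. We deduce Theorem \ref{T:C} in Section \ref{S:main} and Theorem \ref{T:B} in Section \ref{S:quaternion}. Section \ref{S:questions} describes what remains open.

\medskip
\noindent{\bf Notation and conventions.}
We write $K^c\subset\bC$ for the algebraic closure of $K$, $O^c$ for its ring of integers, and $\Omega_K$ for $\Gal(K^c/K)$. The letter $v$ denotes a finite place of $K$, and also its normalised valuation. We fix a uniformiser $\varpi_v$ of the completed local ring $O_v$ and an embedding $K^c\to K_v^c$, with decomposition group $\Omega_v$. The ring of finite adeles of $K$ is $\bA_f$. Homomorphisms of Galois groups are continuous. The character group of $A$ is $\hA$, and $e_\chi\in K^cA$ is the idempotent attached to $\chi\in\hA$. For a ring $\Lambda$ we put $\widehat\Lambda=\Lambda\otimes\widehat\bZ$. A superscript $1$ indicates elements of reduced norm one.

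\section{Review of locally free modules}\label{S:review}

Let $\Lambda$ be an order in a finite-dimensional semisimple $\bQ$-algebra $\cA$. The main case is $\Lambda=O_KG$. By a \emph{module} we mean a locally free left $\Lambda$-module of rank one. Put $J=\widehat\cA^\times$ and $U=\widehat\Lambda^\times$. Each $g\in J$ defines a module
\[
M_g:=\cA\cap\widehat\Lambda g,\qquad \Aut(M_g)=\cA^\times\cap g^{-1}Ug.
\]
This identifies the set of isomorphism classes of modules with the finite set $U\backslash J/\cA^\times$, and the set of stable classes with the group $J/UJ^1\cA^\times$ (see \cite[\S49]{CR}).

Let $\Gamma$ be the closure of $\cA^\times$ in $J$, and put
\[
Y:=J/\Gamma .
\]
This space is compact and metrisable. It carries a $J$-invariant probability measure, denoted $\vol$, because the group of all ideles of $\cA$ has finite volume modulo $\cA^\times$ and its archimedean centre. A module $M$ corresponds to a $U$-orbit $Y_M\subseteq Y$, and a stable class $\fc$ to a $UJ^1$-orbit $Y_\fc$. These sets are open and closed.

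\begin{definition}
The \emph{weight} of a module $M$ in the stable class $\fc$ is $w(M):=\vol(Y_M)/\vol(Y_\fc)$.
\end{definition}

The volume of $Y_{M_g}$ is inversely proportional to the Haar measure of the open subgroup $\Gamma\cap g^{-1}Ug$ of $\Gamma$. Indices of open subgroups of $\Gamma$ can be computed in the dense subgroup $\cA^\times$. So for modules $M,M'\subset\cA$ in the same stable class,
\begin{equation}\label{E:ratio}
\frac{w(M)}{w(M')}=\frac{[\Aut(M'):\Aut(M)\cap\Aut(M')]}{[\Aut(M):\Aut(M)\cap\Aut(M')]}.
\end{equation}
The right-hand side is the index of automorphism groups studied by Bartel and Lenstra \cite{BL}.

We call a simple component $B$ of $\cA$ \emph{definite} if it is a totally definite quaternion algebra. The strong approximation theorem gives
\begin{equation}\label{E:strong}
\widehat B^1\subseteq\Gamma\quad\text{if $B$ is not definite.}
\end{equation}

\section{A parametrisation of tame extensions}\label{S:param}

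\subsection{Resolvends}
For a homomorphism $\pi:\Omega_K\to G$, put
\[
O_\pi:=\{x\in O^cG:\ \omega(x)=x\,\pi(\omega)\text{ for all }\omega\in\Omega_K\},
\]
where $\omega$ acts on coefficients. The resolvend map $x\mapsto\sum_{\gamma\in G}\gamma(x)\gamma^{-1}$ identifies the ring of integers of the Galois algebra of $\pi$ with $O_\pi$, as a left $O_KG$-module. It takes normal basis generators to units of $K^cG$ (see \cite[\S1]{Mc} and \cite{AM}). The same holds over $K_v$.

Until the end of Section \ref{S:invariance} we fix an admissible field $F$, a tame $\pi$ belonging to $F$, and an element $r\in(K^cG)^\times$ with $\omega(r)=r\pi(\omega)$ for all $\omega$. Put $E=F(\zeta_{|A|})$.

\subsection{Two tori}
Let $T$ be the $K$-torus whose group of $K^c$-points is $(K^cA)^\times$, with Galois action
\[
\omega*t:=\pi(\omega)\,\omega(t)\,\pi(\omega)^{-1}.
\]
We have $\omega*e_\chi=e_{\omega\chi}$, where
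\begin{equation}\label{E:action}
(\omega\chi)(a)=\omega\bigl(\chi(\pi(\omega)^{-1}a\,\pi(\omega))\bigr).
\end{equation}
Thus $\Omega_K$ permutes the basis $\hA$ of the character lattice of $T$, acting through $\Gal(E/K)$. Hence $H^1(K,T)=0$, and likewise over each $K_v$. The formula
\[
\iota(s):=rsr^{-1}
\]
defines an embedding, over $K$, of $T$ in the algebraic group of units of $KG$.

Let $T'=T/A$. We use the same symbol for a point or a group of points of $T$ and for its image in $T'$. Given $y\in T'(K)$, choose a lift $t\in T(K^c)$ and put
\[
\pi_t(\omega):=t^{-1}(\omega*t)\,\pi(\omega).
\]
Then $\omega(rt)=rt\,\pi_t(\omega)$, so $\pi_t$ is a homomorphism belonging to $F$. Conversely, any homomorphism belonging to $F$ is the product of an $A$-valued cocycle and $\pi$. It is therefore of the form $\pi_t$, with $t$ unique modulo $T(K)$. So each class in $T'(K)/T(K)$ accounts for exactly $[A:A\cap T(K)]$ homomorphisms, and these are conjugate under $A$. We write $\pi_y$ for any one of them. To compute \eqref{E:delta} we may count classes $y$.

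The same construction applies to $y\in T'(K_v)$, and gives a homomorphism $\pi_y:\Omega_v\to G$. Define a lattice
\[
L_v(y):=\{x\in K_vG:\ xrt\in O_v^cG\}.
\]
It does not depend on the lift $t$, and right multiplication by $rt$ maps it onto the local ring of integers of $\pi_y$. By Noether's theorem it is free over $O_vG$ when $\pi_y$ is tame. Directly from the definition,
\begin{equation}\label{E:equivariance}
L_v(sy)=L_v(y)\,\iota(s)^{-1}\qquad(s\in T(K_v)).
\end{equation}
For $y\in T'(K)$, the $L_v(y)$ are the completions of the lattice $O_{\pi_t}(rt)^{-1}$ in $KG$.

\subsection{Stickelberger cocharacters}
The cocharacters of $T$ are the maps $x\mapsto\sum_\chi x^{\lambda(\chi)}e_\chi$ attached to functions $\lambda:\hA\to\bZ$. Those of $T'$ are attached in the same way to the functions $\lambda:\hA\to\bQ$ that are homomorphisms modulo $\bZ$. Let $\Theta$ be the set of such functions with values in $[0,1)$. It is stable under $\Omega_K$, and it consists of the functions $\theta_a$ ($a\in A$) defined by
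\[
\chi(a)=\exp(2\pi i\,\theta_a(\chi)),\qquad 0\le\theta_a(\chi)<1 .
\]
The number $\theta_a(\chi)$ is McCulloh's Stickelberger pairing of $\chi$ and $a$.

Let $S$ be the set of finite places that divide $|G|$ or ramify in $\pi$. For $v\notin S$, let $W_v$ be the maximal compact subgroup of $T'(K_v)$.

\begin{lemma}\label{L:local}
Let $v\notin S$ and $y\in T'(K_v)$.

\textup{(a)} There is a unique $\theta\in\Theta^{\Omega_v}$ such that $y\in\theta(\varpi_v)W_vT(K_v)$.

\textup{(b)} If $\theta=\theta_a$, then the inertia group of $\pi_y$ is $\langle a\rangle$.

\textup{(c)} For $u\in W_v$, we have $L_v(\theta(\varpi_v)u)=L_v(1)$.
\end{lemma}

\begin{proof}
(a) Let $t$ lift $y$. The function $\chi\mapsto v(\chi(t))$ is an $\Omega_v$-invariant cocharacter of $T'$, and it vanishes if and only if $y\in W_v$. It is uniquely of the form $\theta+\lambda$ with $\theta\in\Theta$ and $\lambda$ integral. Both terms are $\Omega_v$-invariant, and $y\in\theta(\varpi_v)\lambda(\varpi_v)W_v$.

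(b) For $\omega$ in the inertia group we have $\pi(\omega)=1$, so $\chi(\pi_t(\omega))=\omega(\chi(t))/\chi(t)$. Also $\chi(t)^{|A|}$ lies in the maximal unramified extension $K_v^{nr}$. As $v\nmid|A|$, it follows that $\chi(t)\in K_v^{nr}$ if and only if $v(\chi(t))\in\bZ$. So $\chi$ kills the inertia group of $\pi_t$ if and only if $\chi(a)=1$.

(c) Let $t$ now lift $\theta(\varpi_v)u$, and let $x\in K_vG$. The idempotents $e_\chi$ are integral at $v$. Hence $xrt$ is integral if and only if $\chi(t)\,xre_\chi$ is integral for every $\chi$. The coefficients of $xre_\chi$ lie in $K_v^{nr}$, so the non-zero ones have integer valuations. Since $0\le v(\chi(t))<1$, the condition holds if and only if every $xre_\chi$ is integral, that is, if and only if $xr$ is integral.
\end{proof}

\subsection{The parametrisation}
For $v\in S$, choose a set $R_v$ of representatives for the finitely many tame classes in $T'(K_v)/T(K_v)$. By \eqref{E:equivariance}, we may choose a compact open subgroup $W_v$ of $T'(K_v)$, contained in the image of $T(K_v)$, such that $L_v$ is constant on $\rho_vW_v$ for each $\rho_v\in R_v$. Put $W=\prod_vW_v$, and let $\widetilde W$ be its inverse image in $T(\bA_f)$. The groups
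\[
C:=T(\bA_f)/T(K)\widetilde W,\qquad C':=T'(\bA_f)/T'(K)W
\]
are finite, and there is a natural map $C\to C'$. Square brackets will denote images in $C'$.

Regard $R:=\prod_{v\in S}R_v$ as a subset of $T'(\bA_f)$, with $\rho_v=1$ for $v\notin S$. For $\rho\in R$, let $D(\rho)$ be the product of the norms of the places $v\in S$ at which $\pi_{\rho_v}$ ramifies. Choose $g_\rho\in J$ with
\[
L_v(\rho_v)=O_vG\cdot g_{\rho,v}\quad\text{for all }v.
\]
By \eqref{E:equivariance}, Lemma \ref{L:local}(c) and the choice of $W$, these lattices are stable under right multiplication by $\iota(\widetilde W)$. So the isomorphism class of $M_{g_\rho\iota(s)^{-1}}$ depends only on $\rho$ and the class $c\in C$ of $s\in T(\bA_f)$. We call it $M(\rho,c)$.

Finally, let $\Phi\subset T'(\bA_f)$ be the set of elements $f=(\theta_v(\varpi_v))_{v\notin S}$ with $\theta_v\in\Theta^{\Omega_v}$ and almost all $\theta_v$ zero. Put $D(f)=\prod_{\theta_v\ne0}Nv$.

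\begin{proposition}\label{P:param}
Each tame class $y\in T'(K)/T(K)$ determines a triple $(\rho,f,c)\in R\times\Phi\times C$ such that
\[
O_{\pi_y}\simeq M(\rho,c),\qquad D(\pi_y)=D(\rho)D(f).
\]
A triple arises in this way if and only if $[\rho][f][c]=1$. It then arises from exactly $\kappa$ classes, where $\kappa$ is finite and independent of the triple.
\end{proposition}

\begin{proof}
By Lemma \ref{L:local}(a) we may write $y=\rho fus$ with $u\in W$ and $s\in T(\bA_f)$. The elements $\rho$ and $f$ are unique, and so is the class $c$ of $s$. By \eqref{E:equivariance} and Lemma \ref{L:local}(c), $L_v(y)=L_v(\rho_v)\iota(s_v)^{-1}$ for all $v$. This identifies $O_{\pi_y}$, and Lemma \ref{L:local}(b) gives $D(\pi_y)$.

The relation $[\rho][f][c]=1$ says exactly that $\rho fsW$ meets $T'(K)$, and any point of the intersection is tame. Two elements of $T'(K)$ have the same triple if and only if their quotient lies in $T(K)W$. Thus $\kappa=[T'(K)\cap T(K)W:T(K)]$. This is finite, because only finitely many homomorphisms $\Omega_K\to G$ are unramified at all finite places outside $S$.
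\end{proof}

\section{Euler products and the measure $\mu_F$}\label{S:euler}

For $\theta\in\Theta$, let $K(\theta)\subseteq E$ be its field of definition. The map
\[
N_\theta:\bA_{K(\theta),f}^\times\to T'(\bA_f),\qquad x\mapsto N_{K(\theta)/K}(\theta(x))
\]
takes $K(\theta)^\times$ into $T'(K)$. Let $P\subseteq C'$ be the subgroup generated by the images of all the $N_\theta$. Let $b\ge1$ be the number of $\Omega_K$-orbits in $\Theta\setminus\{0\}$.

For $v\notin S$, the $\Omega_v$-fixed points $\theta'$ in the orbit of $\theta$ correspond bijectively to the places of $K(\theta)$ of degree one over $v$. Moreover $\theta'(\varpi_v)$ is the image under $N_\theta$ of the idele $\varpi_v$ at the corresponding place. In particular, $[f]\in P$ for all $f\in\Phi$.

We use the following case of Delange's Tauberian theorem \cite{De}. Suppose that $Z(z)=\sum a_nn^{-z}$ has non-negative coefficients and converges for $\Re z>1$. If $(z-1)^bZ(z)$ extends holomorphically to $\Re z\ge1$, with value $\beta\ne0$ at $1$, then $\sum_{n\le X}a_n\sim\beta X(\log X)^{b-1}/(b-1)!$.

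\begin{proposition}\label{P:count}
There is a constant $\beta>0$ such that, for every $c'\in P$,
\[
|\{f\in\Phi:\ [f]=c',\ D(f)\le X\}|\sim\beta X(\log X)^{b-1}.
\]
The number of $f\in\Phi$ with $D(f)\le X$ whose components $\theta_v$ miss some orbit in $\Theta\setminus\{0\}$ is $o(X(\log X)^{b-1})$.
\end{proposition}

\begin{proof}
For a character $\xi$ of $P$, put
\[
Z(z,\xi):=\sum_{f\in\Phi}\frac{\xi([f])}{D(f)^z}
=\prod_{v\notin S}\Bigl(1+\sum_{0\ne\theta\in\Theta^{\Omega_v}}\frac{\xi([\theta(\varpi_v)])}{Nv^{z}}\Bigr).
\]
Each $\xi\circ N_\theta$ is a Hecke character of finite order, unramified at the finite places outside $S$. The correspondence described above gives
\[
Z(z,\xi)=\psi(z,\xi)\prod_\theta L^S(z,\xi\circ N_\theta),
\]
where $\theta$ runs over representatives of the $b$ orbits, and $\psi(z,\xi)$ is an Euler product with polynomial factors $1+O(Nv^{-2\Re z})$. So $\psi(z,\xi)$ is holomorphic for $\Re z>1/2$, and $\psi(1,1)>0$.

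It follows that $Z(z,\xi)$ is holomorphic on $\Re z\ge1$ away from $z=1$. For $\xi=1$ it has a pole of order $b$ there. For $\xi\ne1$, some $\xi\circ N_\theta$ is non-trivial by the definition of $P$, so the pole has order at most $b-1$. The series $|P|^{-1}\sum_\xi\overline{\xi(c')}Z(z,\xi)$, which counts the $f$ with $[f]=c'$, therefore has a pole of order $b$ with leading coefficient independent of $c'$. Delange's theorem gives the first assertion.

Deleting one orbit from the Euler product for $Z(z,1)$ lowers the order of the pole to $b-1$, and leaves the constant series $1$ if $b=1$. This gives the second assertion.
\end{proof}

\begin{proposition}\label{P:density}
The limit $\delta_F(M)$ exists. It is the probability that $M(\rho,c)\simeq M$ when a pair $(\rho,c)$ satisfying $[\rho][c]\in P$ is chosen with probability proportional to $D(\rho)^{-1}$. In particular, $\delta_F(O_{\pi'})>0$ for every tame $\pi'$ belonging to $F$, surjective or not.
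\end{proposition}

\begin{proof}
By Propositions \ref{P:param} and \ref{P:count}, the number of tame classes $y$ with given $(\rho,c)$ and with $D(\pi_y)\le X$ is zero if $[\rho][c]\notin P$. Otherwise it is asymptotic to $\kappa\beta D(\rho)^{-1}X(\log X)^{b-1}$.

It remains to discard the $y$ for which $\pi_y$ is not surjective. The image of $\pi_y$ maps onto $G/A$, so its intersection with $A$ is normal in $G$. If $\theta_a$ and $\theta_{a'}$ lie in the same orbit, then $\langle a\rangle$ and $\langle a'\rangle$ are conjugate in $G$, by \eqref{E:action}. Hence Lemma \ref{L:local}(b) shows that $\pi_y$ is surjective whenever the components of $f$ meet every non-zero orbit. The other classes are negligible by Proposition \ref{P:count}.
\end{proof}

We now lift $\delta_F$ to $Y$. Let $H$ be the inverse image of $P$ in $T(\bA_f)$. It is open of finite index, and $H/\overline{T(K)}$ is a compact group. For each $\rho$, the elements $s\in T(\bA_f)$ with $[\rho][s]\in P$ form either the empty set or a coset $s_\rho H$. In the second case, let $\nu_\rho$ be the image of the Haar probability measure under
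\[
H/\overline{T(K)}\to Y,\qquad h\mapsto g_\rho\,\iota(s_\rho h)^{-1}\Gamma .
\]

\begin{definition}
Let $\mu_F$ be the average of the measures $\nu_\rho$, with weights proportional to $D(\rho)^{-1}$.
\end{definition}

Proposition \ref{P:density} says that
\begin{equation}\label{E:mu}
\mu_F(Y_M)=\delta_F(M).
\end{equation}
Since $T$ is commutative, $\nu_\rho$ is invariant under left multiplication by $g_\rho\iota(H)g_\rho^{-1}$. We are still free to multiply each $g_\rho$ on the left by an element of $U$.

\section{The invariance of $\mu_F$}\label{S:invariance}

Call a function $\lambda$ on $\hA$ \emph{odd} if $\lambda(\chi^{-1})=-\lambda(\chi)$ for all $\chi$.

\begin{lemma}\label{L:stick}
There is an integer $m\ge1$, depending only on $A$, with the following property. If $\lambda:\hA\to\bZ$ is odd and $\Omega_v$-invariant, then $\lambda(x)^m\in H$ for all $x\in K_v^\times$.
\end{lemma}

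\begin{proof}
We first show, by the classical argument, that the odd functions $\theta_a-\theta_{a^{-1}}$ span the space of all odd functions. Suppose that an odd function $u:\hA\to\bR$ is orthogonal to all of them, and put $\hat u(a)=\sum_\chi u(\chi)\chi(a)$. The Fourier series
\[
\theta_a(\chi)-\theta_{a^{-1}}(\chi)=-\frac2\pi\sum_{j\ge1}\frac{\operatorname{Im}\chi(a^j)}{j}
\]
shows that
\begin{equation}\label{E:series}
\sum_{j\ge1}\hat u(a^j)/j=0\qquad(a\in A).
\end{equation}
If $u\ne0$, choose $a$ of least order $d$ with $\hat u(a)\ne0$. The function $j\mapsto\hat u(a^j)$ is odd, has period $d$, and vanishes unless $(j,d)=1$. So it equals $\sum_\psi c_\psi\psi(j)$, summed over the odd Dirichlet characters modulo $d$. Applying \eqref{E:series} to $a^i$ gives $\sum_\psi c_\psi\psi(i)L(1,\psi)=0$ for all $i$ prime to $d$. As $L(1,\psi)\ne0$, every $c_\psi$ vanishes, which is a contradiction.

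Hence there is an $m_0\ge1$, depending only on $A$, such that every odd $\lambda:\hA\to\bZ$ satisfies $m_0\lambda=\sum_{\theta\in\Theta}n_\theta\theta$ with $n_\theta\in\bZ$. Let $E_v$ be the closure of $E$ in $K_v^c$. If $\lambda$ is $\Omega_v$-invariant, we evaluate at $x$ and take norms to obtain
\[
\lambda(x)^{m_0[E_v:K_v]}=\prod_\theta N_{E_v/K_v}(\theta(x))^{n_\theta}
\]
in $T'(K_v)$. By transitivity of the norm, the factor indexed by $\theta$ lies in the image of $N_\theta$. Since $[E_v:K_v]$ divides $2\varphi(|A|)$, we may take $m=2\varphi(|A|)m_0$.
\end{proof}

Let $B$ be a definite component of $KG$, with centre $k$. Each $K$-embedding $k\to K^c$ gives an irreducible two-dimensional representation of $G$. Its determinant is trivial, because reduced norms from $B^\times$ are totally positive. It is not scalar on $A$, because its image is not abelian. So its restriction to $A$ is $\chi\oplus\chi^{-1}$ with $\chi^2\ne1$. It follows that the representation is induced from $\chi$, that the elements outside $A$ conjugate $\chi$ to $\chi^{-1}$, and that the corresponding central idempotent of $K^cG$ is $e_\chi+e_{\chi^{-1}}$.

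The subfield of $B$ generated by $k$ and $A$ is a quadratic extension of $k$, isomorphic to $k(\chi)$. Let $\eta_B$ be its quadratic character, and let $\eta_F$ be that of $F/K$. By \eqref{E:action},
\begin{equation}\label{E:chi}
\omega\chi=\chi^{\eta_B(\omega)\eta_F(\omega)}\qquad(\omega\in\Omega_k).
\end{equation}
As usual, $\eta_F(v)$ is $1$, $-1$ or $0$ according as $v$ is split, inert or ramified in $F$, and similarly for $\eta_B$.

Let $\cP_B$ be the set of primes $\fl$ of $k$ such that $k_\fl=\bQ_\ell$ and $\ell\nmid|G|$, where $\ell$ denotes the rational prime below $\fl$. Let $v(\fl)$ be the place of $K$ below $\fl$. For $\fl\in\cP_B$ we have $\eta_B(\fl)=\pm1$. The image of $O_{v(\fl)}G$ in $B_\fl$ is a direct factor of $O_{v(\fl)}G$, isomorphic to $M_2(\bZ_\ell)$. We fix such an isomorphism, independently of $F$, and put
\[
a_\fl:=\diag(\ell^m,\ell^{-m})\in B_\fl^1\subset J^1 .
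\]

\begin{proposition}\label{P:invariance}
The ideles $g_\rho$ may be chosen so that, for every definite component $B$, the measure $\mu_F$ is invariant under $a_\fl$ for all $\fl\in\cP_B$ with $\eta_F(v(\fl))=\eta_B(\fl)$.
\end{proposition}

\begin{proof}
Put $v=v(\fl)$, and let $\chi$ be attached as above to the embedding $k\to K^c$ that induces $\fl$. Then $\Omega_v\subseteq\Omega_k$, and \eqref{E:chi} shows that $\Omega_v$ fixes $\chi$. By Lemma \ref{L:stick}, $H$ contains the element
\[
s=\ell^me_\chi+\ell^{-m}e_{\chi^{-1}}+(1-e_\chi-e_{\chi^{-1}})
\]
of $T(K_v)$. The element $re_\chi r^{-1}$ is fixed by $\Omega_v$. It is an idempotent of rank one in the factor $B_\fl$ of $K_vG$, and the identity of this factor is $e_\chi+e_{\chi^{-1}}$.

Let $t$ lift $\rho_v$. If $xrt$ is integral, then so is $x(re_\chi r^{-1})rt=xrte_\chi$. Thus $L_v(\rho_v)=O_vG\,g_{\rho,v}$ is stable under right multiplication by $re_\chi r^{-1}$. This means that the idempotent $g_{\rho,v}\,re_\chi r^{-1}g_{\rho,v}^{-1}$ lies in $M_2(\bZ_\ell)$. After multiplying $g_\rho$ on the left by an element of $\GL_2(\bZ_\ell)\subset U$, we may suppose that it is $\diag(1,0)$. Then $g_\rho\iota(s)g_\rho^{-1}=a_\fl$, so $a_\fl$ preserves $\nu_\rho$. The adjustments for different pairs $(B,\fl)$ take place in different direct factors of $U$, so they can all be made at once.
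\end{proof}

From now on we choose the $g_\rho$ in this way.

\section{A unique ergodicity result}\label{S:ergodic}

In this section $B$ is a totally definite quaternion algebra with centre $k$. Put $\cG=\widehat B^1$. The subgroup $B^1$ is discrete in $\cG$, and $\mathcal X:=\cG/B^1$ is compact.

\begin{definition}
Let $\Sigma$ be a set of primes $\fl$ of $k$ with $k_\fl=\bQ_\ell$. We call $\Sigma$ \emph{ample} if

(i) for some $c>0$ and all large $x$, at least $x^c$ primes of $\Sigma$ have $\ell\le x$;

(ii) for each quadratic extension $L/k$, infinitely many primes of $\Sigma$ are inert in $L$.
\end{definition}

\begin{theorem}\label{T:ergodic}
Let $\Sigma$ be ample and $m\ge1$. Let $\cO$ be an $O_k$-order in $B$, with identifications $\cO_\fl=M_2(\bZ_\ell)$ for $\fl\in\Sigma$. Then the only probability measure on $\mathcal X$ invariant under $a_\fl=\diag(\ell^m,\ell^{-m})$ for all $\fl\in\Sigma$ is the $\cG$-invariant one.
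\end{theorem}

This is a variant of Lindenstrauss's theorem on the full adelic diagonal group of $\SL_2$ \cite{L2}. Subgroups of that group satisfying a growth condition are treated in \cite[\S8]{EL2}, and the use of many primes to produce entropy goes back to \cite{BoL}. We give a proof of the version that we need. Its deep ingredient is the following theorem, whose real analogue is in \cite{L1}.

\begin{theorem}[Einsiedler--Lindenstrauss]\label{T:EL}
Let $p\ne q$ be primes. Let $\Delta$ be a discrete subgroup of $\SL_2(\bQ_p)\times\SL_2(\bQ_q)$ that has finite intersection with $\{\pm1\}\times\SL_2(\bQ_q)$. Let $\mu$ be a probability measure on the quotient that is invariant under the diagonal subgroup of $\SL_2(\bQ_p)$ and recurrent under $\SL_2(\bQ_q)$. Suppose that some diagonal element of $\SL_2(\bQ_p)$ has positive entropy on almost every ergodic component of $\mu$. Then $\mu$ is invariant under $\SL_2(\bQ_p)$.
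\end{theorem}

\begin{proof}
By \cite[Theorem 1.1]{EL1}, $\mu$ is an average of homogeneous measures. Each is invariant under a subgroup of finite index in a semisimple algebraic subgroup of $\SL_2(\bQ_p)$ of rank one. The only such group is $\SL_2(\bQ_p)$ itself.
\end{proof}

Fix $\fp,\fq\in\Sigma$ above distinct rational primes $p,q$, and put $a=a_\fp$. In the next two lemmas, $\mu$ is a probability measure on $\mathcal X$ invariant under all the $a_\fl$.

The algebra $B\subset B_\fp$ acts on $\bQ_p^2$. Let $\cL_0$ be the first coordinate axis. Call a point $gB^1\in\mathcal X$ \emph{special} if the line $g_\fp^{-1}\cL_0$ is stable under a non-central element of $B$.

\begin{lemma}\label{L:special}
The special points form a $\mu$-null set.
\end{lemma}

\begin{proof}
Only countably many lines $\cL$ are stable under a non-central element of $B$. Fix one. Its stabiliser in $B$ is a $k$-subalgebra other than $k$ and $B$, so it is a quadratic extension $L$ of $k$. It suffices to show that $\mu(QB^1)=0$ for every compact subset $Q$ of $\{g\in\cG:g_\fp\cL=\cL_0\}$.

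Suppose not, and choose $\fl\in\Sigma\setminus\{\fp\}$ inert in $L$. By Poincar\'e recurrence, for infinitely many $j$ there are $g,g'\in Q$ and $\gamma_j\in B^1$ with $a_\fl^jg=g'\gamma_j$. The $\fp$-component of this equation shows that $\gamma_j$ stabilises $\cL$, so $\gamma_j\in L$. The $\fl$-component shows that the $\gamma_j$ are unbounded in $B_\fl$. But the elements of norm one in the field $L_\fl$ form a compact group.
\end{proof}

Let $\cK$ be the group of $h\in\widehat\cO^1$ with $h_\fp\equiv1\pmod{p^{2m+2}}$, and let $\mathcal Q$ be the finite partition of $\mathcal X$ into $\cK$-orbits.

\begin{lemma}\label{L:entropy}
The entropy of $a$ with respect to $\mathcal Q$ is positive on almost every $a$-ergodic component of $\mu$.
\end{lemma}

\begin{proof}
Let $\cK_n$ be the group of $h\in\widehat\cO^1$ such that $h_\fp$ is upper triangular modulo $p^n$. We claim that the atom of $\bigvee_{j=0}^na^{-j}\mathcal Q$ containing $x$ lies in $\cK_nx$.

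The compact group of $h\in\widehat\cO^1$ with $h_\fp\equiv1\pmod{p^2}$ acts freely on $\mathcal X$, since its stabilisers are finite and embed in a torsion-free subgroup of $\SL_2(\bZ_p)$. It contains $\cK$ and $a\cK a^{-1}$. So if $h\in\cK$ and $ahx\in\cK ax$, then $aha^{-1}\in\cK$. By induction, every point of the atom has the form $hx$ with $h\in\cK$ and $a^nha^{-n}\in\cK$. Such an $h$ lies in $\cK_n$, which proves the claim.

By the Shannon--McMillan--Breiman theorem, almost every $x$ whose ergodic component has zero entropy with respect to $\mathcal Q$ therefore satisfies
\begin{equation}\label{E:large}
\mu(\cK_nx)\ge p^{-o(n)}\qquad(n\to\infty).
\end{equation}
By Lemma \ref{L:special}, it is enough to show that any point $x=gB^1$ satisfying \eqref{E:large} is special. Put $\cO'=B\cap g^{-1}\widehat\cO g$, $d=[k:\bQ]$ and $\tau=1/(16md)$. For $\beta\in B$, let $e(\beta)\in\bQ_p$ be the lower left entry of $g_\fp\beta g_\fp^{-1}$.

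For large $n$, the number of $\fl\in\Sigma\setminus\{\fp\}$ with $\ell\le p^{\tau n}$ exceeds $1/\mu(\cK_nx)$. The sets $a_\fl\cK_nx$ all have the same measure, so two of them meet. Hence there are distinct such primes $\fl,\fl'$ and an element $\gamma\in B^1$ with
\[
g\gamma g^{-1}\in\cK_n\,a_{\fl'}^{-1}a_\fl\,\cK_n .
\]
This element is not integral at $\fl$. So $\gamma\ne\pm1$, and $\gamma$ is not central. Then $\beta_n:=(\ell\ell')^m\gamma$ is a non-central element of $\cO'$ with
\[
\Nrd(\beta_n)=(\ell\ell')^{2m}\le p^{n/(4d)},\qquad e(\beta_n)\in p^n\bZ_p .
\]

Let $\alpha=\beta_n\beta_{n+1}-\beta_{n+1}\beta_n\in\cO'$. The matrix $g_\fp\alpha g_\fp^{-1}$ is strictly upper triangular modulo $p^n$, so $\Nrd(\alpha)\in\fp^n$. At each real place we have $0\le\Nrd(\alpha)\le4p^{(2n+1)/(4d)}$. The norm of $\Nrd(\alpha)$ to $\bQ$ is thus divisible by $p^n$ and at most $4^dp^{(2n+1)/4}$. For large $n$ it must vanish, and then $\alpha=0$ because $B$ is a division algebra. It follows that, for some $n_0$, all the $\beta_n$ with $n\ge n_0$ lie in the quadratic field $L=k(\beta)$, where $\beta=\beta_{n_0}$.

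Choose an integer $N_0\ge1$ with $N_0(\cO'\cap L)\subseteq O_k[\beta]$, and write $N_0\beta_n=u_n+u_n'\beta$ with $u_n,u_n'\in O_k$. Here $u_n'\ne0$. Since $N_0(\beta_n-\bar\beta_n)=u_n'(\beta-\bar\beta)$, we have $|u_n'|\ll p^{n/(8d)}$ at each real place. The product formula gives $|u_n'|_\fp\gg p^{-n/8}$. On the other hand,
\[
|u_n'e(\beta)|_\fp=|N_0e(\beta_n)|_\fp\le p^{-n}.
\]
Letting $n\to\infty$, we find that $e(\beta)=0$. So $\beta$ stabilises $g_\fp^{-1}\cL_0$, and $x$ is special.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ergodic}]
Let $\mu$ be invariant under all the $a_\fl$. The diagonal subgroup of $B_\fp^1$ is compact modulo $\langle a\rangle$. Let $\mu'$ be the average of the translates of $\mu$ over this compact quotient. It is still invariant under all the $a_\fl$, so Lemma \ref{L:entropy} applies to it.

Let $V$ be an open subgroup of the product of the groups $\cO_\fl^1$ over all finite primes $\fl\ne\fp,\fq$. By strong approximation, $V\backslash\mathcal X$ is the quotient of $\SL_2(\bQ_p)\times\SL_2(\bQ_q)$ by a discrete subgroup, which projects injectively to the first factor. The image of $\mu'$ is invariant under $a_\fq$, and so is recurrent under $\SL_2(\bQ_q)$. The partition $\mathcal Q$ descends to $V\backslash\mathcal X$, so the entropy hypothesis of Theorem \ref{T:EL} holds. As $V$ is arbitrary, we conclude that $\mu'$ is invariant under $B_\fp^1$.

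Any $B_\fp^1$-invariant probability measure on $\mathcal X$ lifts to a Radon measure on $\cG$ that is right invariant under $B^1$ and under the unimodular direct factor $B_\fp^1$. These generate a dense subgroup, so the lift is a Haar measure. Thus $\mu'$ is the $\cG$-invariant measure, and it is ergodic for $B_\fp^1$. By the Mautner phenomenon it is ergodic for $a$. Since it is an average of $a$-invariant translates of $\mu$, almost all of these translates equal $\mu'$. Hence $\mu=\mu'$.
\end{proof}

We now return to the space $Y$ attached to $O_KG$.

\begin{corollary}\label{C:Y}
For each definite component $B$ of $KG$, let $\Sigma_B\subseteq\cP_B$ be ample. Let $\mu$ be a probability measure on $Y_\fc$ that is invariant under $a_\fl$ for all $B$ and all $\fl\in\Sigma_B$. Then $\mu(Y_M)=w(M)$ for every $M\in\fc$.
\end{corollary}

\begin{proof}
We show that $\mu$ is invariant under $\cG=\widehat B^1$ for each simple component $B$. This group is normal in $J$. If $B$ is not definite, then $\cG$ acts trivially on $Y$, by \eqref{E:strong}.

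Let $B$ be definite, and let $\cO$ be the $O_k$-span of the image of $G$. We may assume that $\mu$ is ergodic for the countable abelian group generated by the $a_\fl$ with $\fl\in\Sigma_B$. Since $\mathcal X$ is compact, the subgroup $\cG\Gamma$ is closed. The $\cG$-orbits in $Y$ are the fibres of the continuous map $Y\to J/\cG\Gamma$, so $\mu$ is carried by one of them. This orbit is the image of a map $\mathcal X\to Y$, $hB^1\mapsto gh\Gamma$, with $g\in J$. By the Markov--Kakutani theorem, $\mu$ lifts to a probability measure on $\mathcal X$ invariant under the elements $g^{-1}a_\fl g$. Theorem \ref{T:ergodic}, applied to the order $B\cap g^{-1}\widehat\cO g$, shows that the lift is $\cG$-invariant. Hence so is $\mu$.

Thus $\mu$ is $J^1$-invariant. Its average over $U$ is invariant under $UJ^1$, which is transitive on $Y_\fc$. So this average is the normalised restriction of $\vol$. Averaging over $U$ does not change the mass of $Y_M$.
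\end{proof}

\section{The distribution of isomorphism classes}\label{S:main}

Let $\Pi$ be the compact space $\prod_{v\nmid|G|}\{1,-1,0\}$. A quadratic extension $F/K$ defines a point $\sigma(F)=(\eta_F(v))_v$ of $\Pi$. For $\sigma\in\Pi$ and a definite component $B$, put
\[
\Sigma_B(\sigma):=\{\fl\in\cP_B:\ \sigma_{v(\fl)}=\eta_B(\fl)\}.
\]
Call $\sigma$ \emph{generic} if all the sets $\Sigma_B(\sigma)$ are ample. Recall the quantity $\cE(F)$ from Theorem \ref{T:C}.

\begin{proposition}\label{P:sequence}
If $(F_i)$ is a sequence of admissible fields such that $\sigma(F_i)$ converges to a generic point $\sigma$, then $\cE(F_i)\to0$.
\end{proposition}

\begin{proof}
Suppose not. After passing to a subsequence, there are $\varepsilon>0$ and $M\in\fc$ such that $\delta_{F_i}(\fc)>0$ and $|\delta_{F_i}(M)/\delta_{F_i}(\fc)-w(M)|\ge\varepsilon$ for all $i$. Let $\mu_i$ be the restriction of $\mu_{F_i}$ to $Y_\fc$, scaled to have mass one. We may suppose that $\mu_i$ converges weakly to a probability measure $\mu$.

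Let $\fl\in\Sigma_B(\sigma)$. The element $a_\fl$ does not depend on $i$, and it preserves $Y_\fc$. By Proposition \ref{P:invariance} it preserves $\mu_i$ for all large $i$, and hence it preserves $\mu$. So $\mu(Y_M)=w(M)$ by Corollary \ref{C:Y}. As $Y_M$ is open and closed, $\mu_i(Y_M)\to w(M)$. In view of \eqref{E:mu}, this is a contradiction.
\end{proof}

\begin{definition}
An infinite family $\cF$ of quadratic extensions of $K$, ordered by discriminant, is \emph{balanced} if the points $\sigma(F)$ are equidistributed for a product measure on $\Pi$ under which each coordinate takes each of the values $1$ and $-1$ with probability at least $1/3$.
\end{definition}

\begin{theorem}\label{T:main}
Let $\cF$ be a balanced family and let $\varepsilon>0$. The admissible fields $F\in\cF$ with $\cE(F)>\varepsilon$ have density zero in $\cF$.
\end{theorem}

\begin{proof}
We first check that almost every $\sigma\in\Pi$ is generic. For primes $\fl\in\cP_B$ above distinct places of $K$, the events $\fl\in\Sigma_B(\sigma)$ are independent, and each has probability at least $1/3$. So condition (i) holds almost surely, by the prime ideal theorem and the strong law of large numbers. For each of the countably many quadratic extensions $L/k$, infinitely many primes of $\cP_B$ are inert in $L$, by Chebotarev's theorem. So condition (ii) holds almost surely, by the Borel--Cantelli lemma.

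Let $Z$ be the closure of $\{\sigma(F):F\text{ admissible},\ \cE(F)>\varepsilon\}$. By Proposition \ref{P:sequence} it contains no generic point, so it has measure zero. Since $Z$ is closed, the fields $F\in\cF$ with $\sigma(F)\in Z$ have density zero.
\end{proof}

\begin{example}\label{E:all}
The family of all quadratic extensions of $K$ is balanced. Indeed, their splitting types at distinct odd places are independent, and $v$ is split, or inert, with probability $Nv/(2Nv+2)$ (see \cite{W}). This proves Theorem \ref{T:C}. The real quadratic fields of odd discriminant form a balanced family with the same probabilities.
\end{example}

\begin{example}
For $K=\bQ$ there is always a balanced family of admissible fields. Choose $\gamma\in G\setminus A$ whose order is a power $2^j$ of $2$. For a prime $q\equiv1\pmod{2^{j+1}}$, a character of conductor $q$ and order $2^j$ gives a tame homomorphism $\Omega_\bQ\to\langle\gamma\rangle$ belonging to $\bQ(\sqrt q)$. These fields form a balanced family, by the prime number theorem in arithmetic progressions.
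\end{example}

\section{Quaternion extensions of $\bQ$}\label{S:quaternion}

To prove Theorem \ref{T:B}, we must find the admissible fields and compute the weights. We write $Q_8=\langle i,j\rangle$.

\begin{lemma}\label{L:admissible}
Let $F$ be a real quadratic field of odd discriminant $d$. There is a tame homomorphism $\pi:\Omega_\bQ\to Q_8$ with $\pi^{-1}(\langle i\rangle)=\Omega_F$ such that $O_\pi$ is free.
\end{lemma}

\begin{proof}
As $d\equiv1\pmod4$, it is a sum of three squares. So $\langle1,1,1\rangle\simeq\langle d\rangle\perp\phi$ for a binary form $\phi$ of determinant $d$. Over $\bQ_2$ the number $d$ is a sum of two squares, so $\phi\simeq\langle1,d\rangle$ there. Choose a prime $q\equiv3\pmod4$ that is inert in $F$. Then $\phi$ is isotropic over $\bQ_q$. By weak approximation, $\phi$ represents a rational number $d'$ that is a square in $\bQ_2$ and has odd valuation at $q$.

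Now $\langle1,1,1\rangle\simeq\langle d,d',dd'\rangle$. By Witt's criterion, $\bQ(\sqrt d,\sqrt{d'})$ lies in a $Q_8$-extension $\pi$, and we may suppose that $\pi^{-1}(\langle i\rangle)=\Omega_F$. At $2$, the homomorphism $\pi$ is unramified modulo the centre. After twisting by a quadratic character, we may take it to be unramified at $2$, and hence tame.

Fr\"ohlich \cite{Fr1} proved that $O_\pi$ is free if and only if the two-dimensional irreducible representation has root number $1$. Consider a further twist by the character of $\bQ(\sqrt{-q})$, which preserves tameness. This changes the local root number at infinity. It does not change those at primes other than $q$, because the conductor exponents are even. At $q$ the decomposition group is $Q_8$, and every local quadratic character factors through it, so the local representation is unchanged. Thus the twist changes the global root number, and one of the two extensions has a free ring of integers.
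\end{proof}

We shall use the following result of Garc\'ia-Rodr\'iguez, Jaikin-Zapirain and Jezernik \cite{GJJ}. If $\Delta$ is a finite $2$-group with $c$ conjugacy classes, then the abelianisation of $(\bF_2\Delta)^\times$ has order $2^{c-1}|B_0(\Delta)|$, where $B_0$ is the Bogomolov multiplier. This multiplier vanishes when $\Delta$ has an abelian subgroup of index two \cite{Bo}. In that case,
\begin{equation}\label{E:K1}
|((\bF_2\Delta)^\times)^{ab}|=2^{c-1}.
\end{equation}

\begin{proposition}\label{P:quaternion}
In the notation of Theorem \ref{T:B}\textup{(a)}, we have $w(\bZ G)=2^{n-3}/(3n\,\zeta_k(-1))$.
\end{proposition}

\begin{proof}
Put $\zeta=\zeta_{4n}$. The field $k$ has degree $n$, and $2O_k=\fp^n$ for a prime $\fp$. By a classical theorem of Weber, every totally positive unit of $k$ is a square. So the narrow class number of $k$ equals its class number $h$.

The only definite component of $\bQ G$ is $B=\bQ(\zeta)\oplus\bQ(\zeta)j$, and the image of $\bZ G$ in it is $\Lambda=\bZ[\zeta]\oplus\bZ[\zeta]j$. Let $\Delta$ be the quotient of $G$ by its centre. It is dihedral of order $4n$, and has $n+3$ conjugacy classes. The ring $\bZ G$ is the fibre product of $\Lambda$ and $\bZ\Delta$ over $\Lambda/2\Lambda=\bF_2\Delta$.

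\smallskip
\emph{Step 1: local norms.} The extension $\bQ(\zeta)/k$ has discriminant $(\zeta-\zeta^{-1})^2O_k=\fp^2$, so its local norms of units at $\fp$ include $1+\fp^2$. The reduced norm of $1+(1-\zeta)j$ is a unit at $\fp$ outside $1+\fp^2$. As the residue field is $\bF_2$, and reduced traces from $\Lambda$ lie in $\fp$, we get
\begin{equation}\label{E:norms}
\Nrd(\Lambda_\fp^\times)=O_{k,\fp}^\times,\qquad \Nrd(1+2\Lambda_\fp)\subseteq1+\fp^{n+1}.
\end{equation}

\smallskip
\emph{Step 2: the weight of $\Lambda$ as a $\Lambda$-module.} The algebra $B$ ramifies at an even number of real places and at no odd prime, so it splits at $\fp$ too. The reduced discriminant of $\Lambda$ is $\fp^2$, so $\Lambda$ has index $4$ in a maximal order $\mathfrak M$. The units make up $1/2$ of the local ring $\Lambda_\fp$ and $3/8$ of $\mathfrak M_\fp$. Hence $[\widehat{\mathfrak M}^\times:\widehat\Lambda^\times]=3$. Eichler's mass formula \cite[Chapter 26]{V} gives
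\[
\sum_M\frac1{[\Aut(M):O_k^\times]}=3\cdot2^{1-n}\,h\,\zeta_k(-1),
\]
where $M$ runs over all $\Lambda$-modules. By \eqref{E:norms} there are $h$ stable classes. They have equal mass, because $J$ permutes them transitively.

A unit of $\Lambda$ has totally positive reduced norm, so it is a unit of $O_k$ times an element $x+yj$ with $x\bar x+y\bar y=1$. By Kronecker's theorem, one of $x,y$ is a root of unity and the other is zero. Thus $[\Lambda^\times:O_k^\times]=4n$, and \eqref{E:ratio} gives
\[
w(\Lambda)=\frac{1/(4n)}{3\cdot2^{1-n}\zeta_k(-1)}=\frac{2^{n-3}}{3n\,\zeta_k(-1)}.
\]

\smallskip
\emph{Step 3: from $\Lambda$ to $\bZ G$.} Projection to $B$ maps the group $UJ^1$ for $\bZ G$ onto the corresponding group for $\Lambda$. So it takes the invariant probability measure on the stably free class of $\bZ G$ to that of $\Lambda$. It therefore suffices to show that a stably free $\bZ G$-module $M$ is free whenever $\Lambda\otimes_{\bZ G}M$ is free.

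Put $V=(\bF_2\Delta)^\times$. By \eqref{E:norms}, the reduced norm induces a surjection from $V^{ab}$ onto $O_{k,\fp}^\times/(1+\fp^{n+1})$, a group of order $2^n$. By \eqref{E:K1}, the kernel has order $4$. It contains the image of $G$, which has order $|\Delta^{ab}|=4$. Hence every element of $\Lambda_\fp^1$ has the same image in $V^{ab}$ as some element of $G$.

By \eqref{E:strong}, we may take $M=M_g$ with $g\in\widehat B^1$. If $\Lambda\otimes M$ is free, then $g=u\gamma$ with $u\in\widehat\Lambda^\times$ and $\gamma\in B^\times$. Here $\Nrd(\gamma)$ is a totally positive unit, so we may arrange that $\Nrd(u)=1$. After multiplying $u$ on the right by an element of $G$, and adjusting $\gamma$, we may also suppose that the image of $u$ in $V$ is a product of commutators. Lift it to a product of commutators $u'\in(\bZ_2\Delta)^\times$, regarded as an idele of $\bQ\Delta$. In terms of $\bQ G=B\times\bQ\Delta$,
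\[
(g,1)=(u,u')\cdot(1,u'^{-1})\cdot(\gamma,1).
\]
The first factor lies in $U$. The second lies in $\Gamma$ by \eqref{E:strong}, and the third lies in $(\bQ G)^\times$. So $M$ is free.
\end{proof}

The stably free modules in the next proposition were classified by Swan \cite{Sw2}. We recall the argument in order to find their automorphism groups.

\begin{proposition}\label{P:Q8C2}
There are four stably free $\bZ[Q_8\times C_2]$-modules of rank one, and each has weight $1/4$.
\end{proposition}

\begin{proof}
The group ring is the fibre product of two copies of $\bZ Q_8$ over $\bF_2Q_8$. Stably free $\bZ Q_8$-modules are free \cite{Ma}. The unit group of $\bZ Q_8$ is $\pm Q_8$, and it maps onto $K_1(\bZ Q_8)$. Put $V=(\bF_2Q_8)^\times$, so that $K_1(\bF_2Q_8)=V^{ab}$. By Milnor patching and the Mayer--Vietoris sequence \cite[\S42]{CR}, the stably free modules of rank one are
\[
\{(x,y)\in(\bZ Q_8)^2:\ xu\equiv y\bmod 2\},\qquad u\in Q_8[V,V],
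\]
and their isomorphism classes correspond to the double cosets $Q_8uQ_8$.

The ideal $(1+i^2)\bF_2Q_8$ is central, and the quotient by it is commutative. So $[V,V]$ is central in $V$. It has order $2^7/2^4=8$ by \eqref{E:K1}, and it meets $Q_8$ in $\langle i^2\rangle$. There are therefore four double cosets, each with a central representative $u$. For such a $u$, the automorphism group consists of the pairs of elements of $\pm Q_8$ that agree modulo $2$. Its order is $32$ in all four cases, so the weights are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
In both cases $G$ is a $2$-group in which every element outside $A$ has order $4$. So an admissible field is unramified at $2$ and at infinity. Conversely, $G$ contains a copy of $Q_8$ meeting $A$ in $\langle i\rangle$. Composing the homomorphism of Lemma \ref{L:admissible} with the inclusion replaces $O_\pi$ by the induced module, which is again free. So every real quadratic field $F$ of odd discriminant is admissible, and $\delta_F(\bZ G)>0$ by Proposition \ref{P:density}. These fields form a balanced family, by Example \ref{E:all}.

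Part (b) now follows from Theorem \ref{T:main} and Proposition \ref{P:Q8C2}. In case (a), Fr\"ohlich has shown that the ring of integers of every tame $G$-extension of $\bQ$ is stably free (see \cite{Fr2} and \cite{C1}). So the stably free class has density $1$, and we apply Theorem \ref{T:main} and Proposition \ref{P:quaternion}. For $n=2,4,8$, the values of $\zeta_k(-1)$ are $1/12$, $5/6$ and $5820$.
\end{proof}

\section{Further questions}\label{S:questions}

We do not know whether $\cE(F)\to0$ along all admissible fields. The exceptional set arises because our proof needs the limiting set of primes in Proposition \ref{P:invariance} to be ample. Good enough bounds for the $m$-torsion in the relevant class groups should allow one to use subconvexity instead, as in \cite{Z}. That would also give a rate of convergence.

One may also ask what happens when all tame $G$-extensions are ordered by $D(\pi)$ in a single sequence. For $2$-groups we expect the weights $w(M)$ to appear again, but we have not proved this. One would need to handle extensions for which the discriminant of $F$ is a fixed positive power of $D(\pi)$, a range that Section \ref{S:euler} does not reach. For $Q_8$ over $\bQ$, the total number of fields in this ordering has recently been found by Hansen \cite{Ha}. Ordering by discriminant, as in \cite{HJ}, favours small fields $F$, and we see no reason to expect the same weights there.

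Finally, cancellation can also fail for groups that map onto a binary tetrahedral, octahedral or icosahedral group. An abelian normal subgroup has central image in such a quotient, so twisting by it supplies no matrices $a_\fl$. Question \ref{Q:main} remains open for these groups.

\end{document}
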